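\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definitionu}{Definition}

\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ekd}{\mathcal{E}_K^\dagger}
\newcommand{\rk}{\mathcal{R}_K}
\newcommand{\pn}{(\varphi,\nabla)}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\isoc}[1]{\mathrm{Isoc}^\dagger(#1)}
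\newcommand{\fisoc}[1]{F\text{-}\mathrm{Isoc}^\dagger(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\title[A residue proof of the good reduction criterion]{A residue proof of the good reduction criterion for curves over positive characteristic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazda showed that good reduction of a semistable curve over $k\lser{t}$ is detected by its overconvergent rigid fundamental group, and already by the quotient of nilpotency class three. This article gives a short direct proof. After the curve is lifted to characteristic zero, the residues of a universal unipotent connection along $t=0$ satisfy a Laplace equation on the dual graph, from which the criterion follows. The proof uses neither log crystalline cohomology nor $p$-adic Hodge theory, and it does not rely on any earlier form of Oda's theorem.
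\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, put $R=k\pow{t}$ and $F=k\lser{t}$, and let $X$ be a smooth, proper, geometrically connected curve over $F$ with a rational point $x$. Lazda and P\'al \cite{LP16} constructed a rigid cohomology for $F$-varieties with values in the bounded Robba ring $\ekd$. The unipotent isocrystals of their theory are the representations of a pro-unipotent group
\[ \Pi=\pi_1^\rig(X/\ekd,x), \]
and Lazda \cite{Laz17} made the coordinate ring $\cO(\Pi)$ into an ind-$\pn$-module over $\ekd$. This structure takes the place of the Galois action on the $\ell$-adic fundamental group. The following conditions take the place of unramifiedness.

\begin{definitionu}
A $\pn$-module over $\ekd$ is \emph{non-singular} if it is the base change of a $\pn$-module over the ring $S$ of bounded power series. It is \emph{solvable} if it has a basis of horizontal sections over the Robba ring $\rk$. An ind-object has one of these properties if it is a filtered colimit of modules which do, and a group scheme has it if its coordinate ring does.
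\end{definitionu}

Write $\Pi[1]=\Pi$, $\Pi[n+1]=[\Pi[n],\Pi]$ and $\Pi^{(n)}=\Pi/\Pi[n]$. The aim of this article is a simpler proof of the main theorem of \cite{Laz17}.

\begin{theoremu}[\ref{main}, \ref{maincor}]
Suppose that $X$ has semistable reduction. Then $X$ has good reduction if and only if $\Pi$ is non-singular, if and only if $\Pi^{(4)}$ is non-singular, if and only if $\Pi^{(4)}$ is solvable. When $X$ is the generic fibre of a stable curve $\cX/R$ of genus at least $2$, these conditions hold exactly when $\cX$ is smooth.
\end{theoremu}

The first criterion of this kind is Oda's \cite{Oda95}. He treated degenerating complex curves topologically and deduced an $\ell$-adic statement. Andreatta, Iovita and Kim \cite{AIK15} reduced a $p$-adic version in mixed characteristic to Oda's calculation by means of relative $p$-adic Hodge theory. Lazda's proof compares $\Pi$ with the log crystalline fundamental groups of $\cX$ and of its special fibre, deforms the special fibre to mixed characteristic, and invokes \cite{AIK15}. As he anticipated, the last two steps can be replaced by the algebraic calculation of Chiarellotto, Di Proietto and Shiho \cite[\S6]{CDPS}. That calculation adapts Oda's argument with paths, and rests on a comparison between several constructions of the log de Rham fundamental group.

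The proof given here keeps the variable $t$ and lifts $\cX$ to a curve $Y$ over $S$. The universal unipotent connections on $Y$ give lattices in $\cO(\Pi)$ with a logarithmic pole at $t=0$, and non-singularity means that the residue $N$ vanishes. Now $N$ belongs to a family of residues $N_C$, one for each component $C$ of the fibre $t=0$. If $N=0$, the residue theorem forces the dual graph to be a tree and shows that the leading terms $\nu_C$ of the $N_C$ satisfy
\[ \sum_{C'\text{ adjacent to }C}(\nu_C-\nu_{C'})=\sum_i[a_{C,i},b_{C,i}],\qquad [\nu_C,a_{C,i}]=[\nu_C,b_{C,i}]=0, \]
where $a_{C,i},b_{C,i}$ is a symplectic basis of $H^1_\dR(C)^\vee$. These equations have no solution if two components have positive genus. The argument thus dispenses with the log crystalline comparisons, and the calculation in \S\ref{sec:res} does the work of \cite{AIK15,Oda95} or \cite{CDPS}. Apart from standard algebraic geometry it needs three foundational facts from \cite{LP16}, listed in \S\ref{sec:pn}. From \cite{Laz17} it takes only the definition of the object in the statement.

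Several of the tools are borrowed. The tower of universal connections is Hadian's \cite{Had11}, and its inductive extension to the direction of the base follows \cite{AIK15,Laz17,CDPS}. Deformation over a power series ring already occurs in \cite{Oda95}. The arguments of \S\ref{sec:mon} are standard ones in the style of Dwork; compare \cite{Ked07,Ked10}. Harmonic analysis on the dual graph was applied to $\ell$-adic unipotent fundamental groups by Betts and Dogra \cite{BD19}, and $p$-adic monodromy on semistable curves is studied in \cite{KL22}. The cubic commutator which ends the proof is the de Rham form of the one in Oda's calculation. What is offered here is the direct route to it through the $N_C$, with a Riemann--Roch count in place of any prior knowledge of the structure of the group.

\subsection*{Notations and conventions}

Let $K$ be a finite totally ramified extension of $W(k)[1/p]$, with integers $\cV$ and uniformiser $\pi$. The ring $S=\cV\pow{t}[1/p]$ is a principal ideal domain. The Robba ring $\rk$ consists of the Laurent series over $K$ converging on some annulus $\eta\le|t|<1$. It contains the field $\ekd$ of series with bounded coefficients and the ring $\rk^+$ of series without negative powers, and $\rk^+\cap\ekd=S$. Put $\theta=t\,d/dt$.

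As in \cite{Laz17}, fix a power $q$ of $p$ and a continuous lift $\sigma$ of the $q$-power Frobenius to $\cV\pow{t}$, preserving $\cV$ and sending $t$ to a unit times $t^q$. It extends to all the rings above. A $\pn$-module is a finite free module $M$ with a connection and a horizontal isomorphism $\varphi:\sigma^*M\to M$. Formal schemes are $p$-adic.

A curve over $B=R$ or $\cV\pow{t}$ is \emph{semistable} if \'etale locally it is \'etale over $B[v]$ or $B[v,w]/(vw-t)$. A proper semistable curve is \emph{stable} if every smooth rational component of its geometric special fibre meets the other components in at least three points. A \emph{rational tail} is such a component meeting the others in exactly one point. Except in Corollary \ref{maincor}, $\cX/R$ is a proper semistable curve whose generic fibre $X$ is geometrically connected of genus $g\ge1$, and $x\in X(F)$.

\section{Universal unipotent connections on a lift}\label{sec:univ}

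\begin{lemma}\label{lift}
The curve $\cX$ lifts to a projective semistable curve $\fX$ over $\cV\pow{t}$, with a section lifting $x$. The geometric special fibre of $\cX$ and the curve $Z=\fX|_{t=0}\otimes_\cV\Kb$ have the same dual graph, with the same genera at the vertices.
\end{lemma}

\begin{proof}
Give $\cX$ and $\cV\pow{t}/\pi^m$ the log structures defined by $t=0$. For a log smooth integral morphism, log smooth liftings across a square zero thickening of the base exist and are unique locally, and the global obstruction lies in $H^2$ of a coherent sheaf \cite[Proposition 3.14]{Kat89}. Coherent $H^2$ vanishes on $\cX$. So $\cX$ lifts formally, with the same local equations, and so does an ample line bundle. Grothendieck's existence theorem gives a projective nodal curve $\fX$, whose nodes have equation $vw=t$ formally and hence \'etale locally. As $\cX$ is regular, $x$ extends to a section of its smooth locus, and this section lifts.

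The local equations show that the normalisation of $\fX|_{t=0}$ is smooth and proper over $\cV$, and that the nodes and their branches are finite \'etale over $\cV$. This gives the last assertion.
\end{proof}

Put $Y=\fX\otimes S$, write $x$ again for its section, and let $\omega$ be its relative dualising sheaf. A \emph{connection} on $Y$, or on a base change of $Y$, is a vector bundle $E$ with a relative connection $E\to E\otimes\omega$. Let $H^i(E)$ be the hypercohomology of this two-term complex. Then $\Hom(E,E')=H^0(E^\vee\otimes E')$ and $\Ext^1(E,E')=H^1(E^\vee\otimes E')$. Call $E$ \emph{trivial} if it is a sum of copies of $(\cO,d)$, and \emph{unipotent of length $\le n$} if it has a filtration with $n$ trivial graded pieces.

Let $\Omega$ be the dual of the sheaf of derivations of $\cO_Y$ whose restriction to $S$ is an $\cO_Y$-multiple of $\theta$. It is an extension of $\omega$ by $\cO\,dt/t$, with basis $dv/v,dw/w$ at a node. An \emph{absolute connection} is an integrable connection $E\to E\otimes\Omega$. Its absolute and relative de Rham complexes form an exact sequence
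\begin{equation}\label{wang}
0\to \mathrm{DR}(E)[-1]\xrightarrow{\ dt/t\ }\mathrm{DR}_{\mathrm{abs}}(E)\to\mathrm{DR}(E)\to0,
\end{equation}
whose boundary map is the Gauss--Manin action of $\theta$ on $H^i(E)$. Pulling back the absolute connection gives an action of $\theta$ on $x^*E$ as well.

\begin{proposition}\label{univ}
There are connections $U_n$ on $Y$, surjections $U_{n+1}\to U_n$ with trivial kernels, and compatible elements $u_n\in x^*U_n$, with $(U_1,u_1)=(\cO,1)$, having the following properties.
\begin{enumerate}
\item If $B$ is a flat $S$-algebra and $E$ is unipotent of length $\le n$ on $Y_B$, then evaluation at $u_n$ is a bijection $\Hom(U_{n,B},E)\to x^*E$.
\item If $E$ is unipotent on $Z$, then evaluation $\Hom(U_n|_Z,E)\to x^*E$ is injective.
\item The ranks $r_n$ of the $U_n$ satisfy $r_2=2g+1$ and $r_4\ge 8g^3+4g^2-2g$.
\item The connection on $U_n$ extends to an absolute connection with $\theta u_n=0$.
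\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $U_n$ has been constructed, and that the projection $\epsilon:U_n\to\cO$ spans both $H^0(U_n^\vee)$ and $H^0(U_n^\vee/\varpi)$ for every prime element $\varpi$ of $S$. This holds for $n=1$, since the fibres of $Y$ are geometrically reduced and connected. Put $H_n=H^1(U_n^\vee)$. The long exact sequence for multiplication by $\varpi$ shows that $H_n$ has no $\varpi$-torsion and that $H_n/\varpi$ injects into $H^1(U_n^\vee/\varpi)$. In particular $H_n$ is finite free. Define $U_{n+1}$ by the extension
\begin{equation}\label{tower}
0\to U_n^\vee\to U_{n+1}^\vee\to H_n\otimes\cO\to0
\end{equation}
whose class is the identity in $H^1(U_n^\vee\otimes H_n^\vee)=\End(H_n)$, and let $u_{n+1}$ be any lift of $u_n$. The boundary map $H_n\to H^1(U_n^\vee)$ is bijective, and its counterpart modulo $\varpi$ is injective. Hence the hypothesis on $H^0$ persists, and $H^1(U_n^\vee)\to H^1(U_{n+1}^\vee)$ is zero.

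Evaluation is therefore bijective for trivial $E$, on $Y_B$ and on $Z$. By left exactness it is injective for all unipotent $E$, which gives (2). For surjectivity in (1), take $e\in x^*E$ and a trivial $E'\subset E$ with $E/E'$ of length $\le n-1$. By induction the image of $e$ comes from a map $U_{n-1,B}\to E/E'$. The obstruction to lifting it to $E$ dies in $\Ext^1(U_{n,B},E')$, so there is a lift $U_{n,B}\to E$. Correct its value at $u_n$ by an element of $\Hom(U_{n,B},E')=x^*E'$.

For (3), work on the generic fibre of $Y$ and put $r_0=0$. Riemann--Roch gives $\chi(U_n^\vee)=(2-2g)r_n$ for the de Rham Euler characteristic, and Poincar\'e duality gives $h^2(U_n^\vee)=h^0(U_n)\ge r_n-r_{n-1}$. Thus
\[ r_{n+1}=r_n+h^1(U_n^\vee)\ge 2g\,r_n-r_{n-1}+1, \]
with equality for $n=1$. So $r_2=2g+1$, $r_3\ge4g^2+2g$ and $r_4\ge8g^3+4g^2-2g$.

For (4), suppose that $U_n$ has an absolute connection. The identity of $H_n$ is killed by $\theta$, so by \eqref{wang} the class of \eqref{tower} lifts to the class of an extension of absolute connections. By (1) there is an $f\in\End(U_{n+1})$ with $f(u_{n+1})=\theta u_{n+1}$. Subtracting $f\,dt/t$ from the absolute connection preserves integrability and makes $u_{n+1}$ horizontal.
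\end{proof}

Write $f_e$ for the morphism with $f_e(u_n)=e$. If $E$ has an absolute connection, then $\theta u_n=0$ implies
\begin{equation}\label{horiz}
\theta(f_e)=f_{\theta e}.
\end{equation}
In particular the identification
\[ A_n:=\End(U_n)\cong x^*U_n \]
respects $\theta$. This is an $S$-algebra, free of rank $r_n$ as a module.

\section{\texorpdfstring{$\pn$}{(phi,nabla)}-module structure via the lift}\label{sec:pn}

Consider closed immersions of $\cX$ into formal $\cV\pow{t}$-schemes $\fP$ of finite type which are smooth around $X$. Each gives a smooth and proper frame, and a ringed space $T_\fP=(\,]\cX[_\fP,\,j_X^\dagger\cO)$. The following facts are from \cite{LP16}.
\begin{enumerate}
\item[(R1)] The de Rham cohomology of $T_\fP$ over $\ekd$ is independent of the frame: morphisms of such frames which are the identity on $\cX$ induce isomorphisms. It is denoted $H^*_\rig(X/\ekd)$.
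\item[(R2)] The category $\isoc{X/\ekd}$ is the full subcategory of coherent modules with integrable connection on $T_\fP$ whose connection comes from a Taylor isomorphism. This means an isomorphism $p_2^*E\cong p_1^*E$ on $T_{\fP^2}$ which is the identity on the diagonal and satisfies the cocycle condition.
\item[(R3)] The linearised Frobenius $\sigma^*H^*_\rig(X/\ekd)\to H^*_\rig(X/\ekd)$ is bijective.
\end{enumerate}

By definition $\Pi$ is the group of tensor automorphisms of $x^*$ on the unipotent objects of $\isoc{X/\ekd}$. The $\pn$-structure of \cite[\S5]{Laz17} is defined using the relatively unipotent objects $E\in\fisoc{X/K}$, that is, the iterated extensions of pullbacks of $\pn$-modules. Concretely, $\cO(\Pi)$ is given the quotient structure from the matrix coefficient maps $x^*E\otimes(x^*E)^\vee\to\cO(\Pi)$. The next proof builds a structure on $\cO(\Pi)$ directly, and uses this description only to see that the two agree.

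\begin{proposition}\label{compare}
Each $A_n\otimes\ekd$ has a Frobenius compatible with the connection $t^{-1}\theta$, and
\[ \cO(\Pi)=\bigcup_n A_n^\vee\otimes\ekd \]
as ind-$\pn$-modules. Moreover $A_4^\vee\otimes\ekd\subset\cO(\Pi^{(4)})$.
\end{proposition}

\begin{proof}
One observation will be used three times: \emph{a pullback which is bijective on de Rham cohomology with trivial coefficients is an equivalence on unipotent integrable connections.} Indeed, by the five lemma it is bijective on cohomology with unipotent coefficients, hence on $\Hom$ and $\Ext^1$.

First let $\fP$ be the completion of $\fX$, so that $]\cX[_\fP=\fP_K$. For coherent $\mathcal F$, the cohomology of $j_X^\dagger\mathcal F$ is the colimit of that of $\mathcal F$ on the neighbourhoods $|t^m|\ge|\pi|$ of $]X[_\fP$. These are the generic fibres of the completions of $\fX$ over the complete Noetherian rings $B_m=\cV\pow{t}\langle z\rangle/(t^mz-\pi)$, and $\varinjlim B_m[1/p]=\ekd$. Coherent cohomology of a proper $B_m$-scheme is unchanged by completion \cite[4.1.5]{EGA3}. Applying this to $\cO$ and $\omega$ shows that the observation applies to $T_\fP\to Y\otimes\ekd$.

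Secondly, by (R1) it applies to the diagonals $T_\fP\to T_{\fP^2}$ and $T_\fP\to T_{\fP^3}$. So for unipotent $E$ the identity extends uniquely to a horizontal isomorphism $p_2^*E\cong p_1^*E$, and this satisfies the cocycle condition. Being horizontal, it induces the given connection on $E$. By (R2), the unipotent isocrystals on $X/\ekd$ are thus exactly the unipotent connections on $Y\otimes\ekd$.

Send $\lambda\in A_n^\vee\otimes\ekd$ to the function $h\mapsto\lambda(hu_n)$ on $\Pi$. This map is injective, since $u_n$ generates the representation $x^*U_n\otimes\ekd$ by Proposition \ref{univ}(1). If $E$ has length $\le n$, the matrix coefficient of $e\in x^*E$ and $\mu\in(x^*E)^\vee$ is the image of $\mu\circ f_e$. Hence $\cO(\Pi)=\bigcup A_n^\vee\otimes\ekd$ as vector spaces. The last assertion holds because $\Pi[4]$ acts trivially on representations of length $\le4$.

Thirdly, embed $\cX$ in $\fQ=\fP\times_{\cV\pow{t}}\sigma^*\fP$ by the graph of the relative Frobenius, and use the section $(x,\sigma^*x)$. By (R1) and (R3) respectively, the observation applies to the projections
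\[ p_1:T_\fQ\to Y\otimes_S\ekd,\qquad p_2:T_\fQ\to Y\otimes_{S,\sigma}\ekd. \]
So $p_1^*U_n$ and $p_2^*U_n$ have the same universal property, and there is a unique isomorphism $\Phi:p_2^*U_n\to p_1^*U_n$ taking $\sigma^*u_n$ to $u_n$. Its derivative for the absolute connections is $\Psi\,dt$, where $\Psi$ is a morphism of relative connections killing $\sigma^*u_n$. Hence $\Psi=0$, and $\Phi$ restricts along the section to a horizontal Frobenius $\varphi$ on $A_n\otimes\ekd$.

Finally, let $E$ be unipotent of length $\le n$ on $T_\fP$, with an absolute connection and a horizontal isomorphism $\Phi_E:p_2^*E\to p_1^*E$ on $T_\fQ$. Then $\Phi_E\circ p_2^*f_e=p_1^*f_{\varphi(e)}\circ\Phi$, as both sides agree on $\sigma^*u_n$. Together with \eqref{horiz}, this says that the matrix coefficient map $e\otimes\mu\mapsto\mu\circ f_e$ commutes with $\varphi$ and $\theta$. Taking for $E$ the $U_m$, their duals and their tensor products shows that the structures on the $A_n^\vee\otimes\ekd$ are compatible with one another and with the Hopf algebra operations. Taking for $E$ the relatively unipotent objects of $\fisoc{X/K}$ shows that the resulting structure is Lazda's.
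\end{proof}

\section{Good reduction criteria}\label{sec:crit}

\begin{theorem}\label{main}
Suppose that $\cX$ has no rational tail, as is the case when $\cX$ is stable. The following are equivalent:
\begin{enumerate}
\item $\cX$ is smooth over $R$;
\item $\Pi$ is non-singular;
\item $\Pi^{(4)}$ is non-singular;
\item $\Pi^{(4)}$ is solvable.
\end{enumerate}
\end{theorem}

The proof occupies the next two sections. The form of the criterion which does not mention a model follows from it.

\begin{corollary}\label{maincor}
Let $X/F$ be a smooth, proper, geometrically connected curve with semistable reduction, and let $x\in X(F)$. Then each of the conditions (2), (3), (4) is equivalent to good reduction of $X$.
\end{corollary}

\begin{proof}
In genus zero $X\cong\mathbb{P}^1_F$ and $\Pi$ is trivial. Otherwise apply the theorem to the minimal regular model. It is semistable, it has no rational tail because it stays minimal under unramified base change, and it is smooth exactly when $X$ has good reduction \cite[10.3.34, 9.3.28, 10.1.21]{Liu02}.
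\end{proof}

\section{Monodromy for logarithmic lattices}\label{sec:mon}

\begin{proposition}\label{dwork}
Let $M$ be a finite free $S$-module with an action of $\theta$ satisfying the Leibniz rule. Suppose that the induced endomorphism $N$ of $M/tM$ is nilpotent, and that $M\otimes\ekd$ is given a horizontal Frobenius. Then $N=0$ if and only if $M\otimes\ekd$ is non-singular, if and only if $M\otimes\ekd$ is solvable.

Moreover, kernels of morphisms between non-singular $\pn$-modules are non-singular, and subobjects of solvable $\pn$-modules are solvable.
\end{proposition}

\begin{proof}
Suppose that $N=0$, so that $\partial=t^{-1}\theta$ preserves $M$. Let $G_i$ be the matrix of $\partial^i/i!$ on a basis. Let $r>0$ be the smaller of $1$ and the radius of convergence of the Taylor series $\sum G_iz^i$ for the Gauss norm. It depends only on the isomorphism class of $M\otimes\ekd$. With $s=\sigma(t)$, the Taylor series of $\sigma^*M$ is $\sum\sigma(G_i)(s(t+z)-s(t))^i$, and
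\[ s(t+z)-s(t)\in z^q+\pi z\,\cV\pow{t,z}. \]
The Frobenius therefore gives $r\ge\min(1,r^{1/q},r/|\pi|)$, so $r=1$. For $e\in M$ the series $\sum(-t)^i\partial^ie/i!$ then converges in $M\otimes\rk^+$ to a horizontal section congruent to $e$ modulo $t$. The same holds for $M^\vee$, so $M\otimes\rk^+$ has a horizontal basis.

If two $S$-modules have horizontal bases over $\rk^+$, any horizontal map between them over $\ekd$ has a constant matrix in those bases. It is therefore defined over $\rk^+\cap\ekd=S$. Applied to $\varphi^{\pm1}$, this shows that $M\otimes\ekd$ is non-singular. Any non-singular module has a lattice with $N=0$. So the same argument shows that non-singular modules are solvable, and that morphisms between them are defined over $S$. The kernel of such a morphism again has a lattice with $N=0$, and so is non-singular.

Now suppose that $M\otimes\ekd$ is solvable. Choose $\eta<1$ such that $M$ has a horizontal basis over the Banach ring of Laurent series converging on $|t|=\eta$. The polynomial
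\[ Q_m(z)=\prod_{j=1}^m\Bigl(1-\frac{z^2}{j^2}\Bigr)=(-1)^m\binom{z-1}{m}\binom{z+m}{m} \]
is integral on $\mathbb Z$, equals $1$ at $0$, and vanishes at $\pm1,\dots,\pm m$. Hence $Q_m(\theta)f$ tends to the constant term of $f$, for every $f$ in that ring. Expanding $e\in M$ in the horizontal basis shows that $Q_m(\theta)e$ tends to a horizontal section. In a basis of $M$ this limit has no negative powers of $t$, because each $Q_m(\theta)e$ lies in $M$. Taking constant terms shows that $Q_m(N)$ tends to a matrix $Q$ with $NQ=0$. But $\det Q_m(N)=1$, as $N$ is nilpotent. Thus $Q$ is invertible and $N=0$.

Lastly, let $D'$ be a subobject of a solvable $D$, and write $D\otimes\rk=W\otimes_K\rk$ with $W$ horizontal. The field $L=\operatorname{Frac}\rk$ has constants $K$, so $D'\otimes L=W'\otimes_KL$ for a subspace $W'\subset W$. As $D'\otimes\rk$ is a direct summand of the module $D\otimes\rk$, it equals $W'\otimes_K\rk$.
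\end{proof}

\section{Residues along the degenerate fibre}\label{sec:res}

Let $N$ be the endomorphism of $A_n/tA_n$ induced by $\theta$, and put $U=U_n|_Z$. The letter $C$ will denote a component of the normalisation of $Z$, and $C_0$ the one containing the base point.

Locally a branch $C$ is given by $w=0$, in coordinates $v,w$ with $t=w$ or $t=vw$. The operator $\nabla(w\partial_w)$ of the absolute connection induces an $\cO_C$-linear endomorphism $N_C$ of $U|_C$. This is the usual residue along $C$, and is independent of the coordinates. It is horizontal, because $w\partial_w$ commutes with the relative vector field $\partial_v$, respectively $v\partial_v-w\partial_w$. The value of $N_{C_0}$ at the base point is $N$.

If a node has branches $P\in C$ and $P'\in C'$, then the relative connection on $U|_C$ has at most a simple pole at $P$. Its residue $\rho_P$ is the action of $v\partial_v-w\partial_w$ on the fibre, so
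\begin{equation}\label{jump}
\rho_P=N_{C'}(P')-N_C(P).
\end{equation}
The two terms on the right commute, by integrability.

\begin{lemma}\label{nilp}
For every $n$, the operators $N_C$ and $N$ are nilpotent. If $\cX$ is smooth then $N=0$.
\end{lemma}

\begin{proof}
As $C$ is proper, $N_C$ has constant characteristic polynomial. Its semisimple part is thus a polynomial in $N_C$ with constant coefficients, and is horizontal. Each $\rho_P$ is nilpotent since $U$ is unipotent, and commuting operators with nilpotent difference have the same semisimple part. By \eqref{jump} the semisimple parts glue to a horizontal endomorphism of $U$. It kills $u_n$, since $N$ does, so it vanishes by Proposition \ref{univ}(2). If $\cX$ is smooth then $Z=C_0$, and the same reasoning applies to $N_{C_0}$ itself.
\end{proof}

From now on $n=4$. The algebra $A=(A_4/tA_4)\otimes\Kb$ acts on $U$ by horizontal endomorphisms. Let $I$ be the kernel of its augmentation $a\mapsto\epsilon(au_4)$, and put $V=I/I^2$. A local section $e$ of $U$ with $\epsilon(e)=1$ will be called a \emph{generator}.

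\begin{lemma}\label{alg}
One has $I^4=0$, and every generator is a basis of $U$ over $\cO\otimes A$. Pushing out the extension $0\to V\otimes\cO\to U/I^2U\to\cO\to0$ defines an isomorphism of $2g$-dimensional spaces from $V^\vee$ to the group $\Ext^1(\cO,\cO)$ of extensions of connections on $Z$.
\end{lemma}

\begin{proof}
Put $\Fil^0=U_4$ and $\Fil^i=\ker(U_4\to U_i)$ for $1\le i\le4$. An element $a\in A_4$ of augmentation zero maps $U_4$ into $\Fil^1$. For $1\le i\le3$, the induced map $U_4\to\Fil^1/\Fil^{i+1}$ has target of length $\le i$, so it factors through $U_i$ by Proposition \ref{univ}(1). Thus $I\,\Fil^i\subset\Fil^{i+1}$ on $Z$, and $I^4=0$.

The cokernel of a morphism of unipotent connections on $Z$ is unipotent. Indeed, by induction on its rank one may take the source to be $\cO$, and a non-zero map from $\cO$ is an isomorphism onto one graded piece of a full flag of the target. Hence $\Fil^1/IU$ is a vector bundle. Its fibre at $x$ is zero, so $IU=\Fil^1$. As $I$ is nilpotent, a generator spans $U$ over $\cO\otimes A$, and it does so freely because the ranks agree.

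Since $I^2U\subset\Fil^2$, we have $\dim V\ge r_2-1=2g$. On the other hand
\[ \dim\Ext^1(\cO,\cO)\le\dim H^0(Z,\omega_Z)+\dim H^1(Z,\cO_Z)=2g. \]
If the push-out along a non-zero element of $V^\vee$ were split, then $U$ would surject onto the trivial connection $\cO^2$, contrary to Proposition \ref{univ}(2). So the map is injective, and hence bijective.
\end{proof}

\begin{proposition}\label{key}
If $N=0$ on $A_4/tA_4$, then the dual graph of $Z$ is a tree with at most one vertex of positive genus.
\end{proposition}

\begin{proof}
For $a\in A_4$ one has $[\nabla(w\partial_w),a]=\theta(a)\in tA_4$, so every $N_C$ is $A$-linear. For a local generator $e$ of $U|_C$, write $\nabla e=\alpha e$ and $N_Ce=\nu e$. The form $\alpha$ takes values in $I$, and so does the function $\nu$, by Lemma \ref{nilp}. Horizontality of $N_C$ reads
\begin{equation}\label{flat}
d\nu=[\alpha,\nu].
\end{equation}
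Replacing $e$ by $(1+h)e$, where $h$ is $I$-valued, has the effect
\begin{equation}\label{gauge}
\nu\mapsto(1+h)\nu(1+h)^{-1},\qquad \alpha\mapsto\bigl(dh+(1+h)\alpha\bigr)(1+h)^{-1}.
\end{equation}
For a function $f$ on the vertices of the dual graph, let $\Delta f(C)=\sum_P(f(C)-f(C'))$. Here $P$ runs over the points of $C$ above nodes, and $C'$ contains the branch opposite to $P$.

\emph{Degree one.} By \eqref{gauge}, the class of $\nu$ modulo $I^2$ is independent of $e$. It is thus a global function on $C$, hence a constant $f(C)\in V$. Likewise the residues of $\alpha$ modulo $I^2$ are unaffected by a meromorphic change of generator. The residue theorem on $C$ and \eqref{jump} give $\Delta f=0$. A harmonic function on a connected finite graph is constant in characteristic zero, and $f(C_0)=0$ since $N=0$. So $\nu$ and the $\rho_P$ take values in $I^2$.

By Lemma \ref{alg}, every extension of $\cO$ by $\cO$ on $Z$ now has zero residues. Applied to the extension defined by a global section of $\omega_Z$, this shows that the section is regular on every $C$. Hence $g=\sum_Cg(C)$, and the graph is a tree. The restriction map
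\[ V^\vee=\Ext^1(\cO,\cO)\to\bigoplus_CH^1_\dR(C) \]
is injective, since on a tree splittings over the components can be adjusted by constants to agree at the nodes. By dimension it is bijective.

Recall that $H^1_\dR(C)$ is the space of meromorphic forms without residues modulo exact ones, and that $\langle\xi,\xi'\rangle=\sum_P\Res_P\bigl((\int\xi)\,\xi'\bigr)$ is a perfect alternating pairing on it. Choose a symplectic basis $\xi_{C,i},\xi'_{C,i}$ for each $C$, and let $a_{C,i},b_{C,i}$ be the dual basis of $V$. On $C$, the class of $\alpha$ modulo $I^2$ is then
\begin{equation}\label{class}
\sum_i\bigl(\xi_{C,i}\,a_{C,i}+\xi'_{C,i}\,b_{C,i}\bigr)\in H^1_\dR(C)\otimes V.
\end{equation}
Put $\gamma_C=\sum_i[a_{C,i},b_{C,i}]\in V^{\otimes2}$, and use the same symbol for its image in $\gr A=\bigoplus I^j/I^{j+1}$.

\emph{Degree two.} As $\nu$ is $I^2$-valued, its class modulo $I^3$ is independent of $e$, and is a constant $\nu_C\in I^2/I^3$. Fix a generator $e$ at the generic point of $C$. At any $P\in C$, a local connection form is regular modulo $I^2$. Integrating it gives a generator $e_P$ over the completed local ring whose form $\alpha_P$ is $I^2$-valued. Write $e=(1+h)e_P$. By \eqref{gauge},
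\[ \alpha\equiv dh-dh\cdot h+\alpha_P,\qquad \Res_P\alpha\equiv\Res_P(h\,dh)+\rho_P \pmod{I^3}, \]
where $\rho_P=0$ away from the nodes. Modulo $I^2$, the function $h$ is a local primitive of $\alpha$, so by \eqref{class} the terms $\Res_P(h\,dh)$ add up to $\gamma_C$. The residue theorem and \eqref{jump} give
\begin{equation}\label{laplace}
\sum_{C'\text{ adjacent to }C}(\nu_C-\nu_{C'})=\gamma_C\quad\text{in }I^2/I^3.
\end{equation}

Summing over $C$ shows that $\gamma=\sum_C\gamma_C$ vanishes in $\gr A$. Writing $T(V)$ for the tensor algebra, we obtain a surjection
\begin{equation}\label{pres}
T(V)/(\gamma,V^{\otimes4})\to\gr A.
\end{equation}
The subspaces $\gamma\otimes V$ and $V\otimes\gamma$ meet in zero. Indeed, if $\gamma\otimes c=c'\otimes\gamma$, contract the first factor with a non-zero linear form killing $c'$; since $\gamma$ is non-degenerate, this gives $c=0$. The source of \eqref{pres} therefore has dimension
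\[ 1+2g+(4g^2-1)+(8g^3-4g)=8g^3+4g^2-2g. \]
By Proposition \ref{univ}(3), the map \eqref{pres} is an isomorphism.

\emph{Degree three.} Since $I^4=0$, equation \eqref{flat} says that the $I^3$-valued form $[\alpha,\nu_C]$ is exact. By \eqref{class}, this means that
\begin{equation}\label{commute}
[a_{C,i},\nu_C]=[b_{C,i},\nu_C]=0\quad\text{in }\gr A\text{, for all }C\text{ and }i.
\end{equation}
Suppose that two distinct components $C$ and $D$ have positive genus. Send $a_{C,1}$ and $b_{D,1}$ to a variable $a$, send $b_{C,1}$ and $a_{D,1}$ to a variable $b$, and send the remaining basis vectors to zero. Then $\gamma_C\mapsto[a,b]$, $\gamma_D\mapsto-[a,b]$, and the other summands of $\gamma$ map to zero. By \eqref{pres} this defines a homomorphism $\psi$ from $\gr A$ to the free associative algebra $\Kb\langle a,b\rangle$ modulo terms of degree at least $4$.

Let $\ell\ge1$ be the length of the path from $C$ to $D$. Cut one of its edges, and sum \eqref{laplace} over the part of the tree containing $C$. This shows that $\psi(\nu)$ drops by $[a,b]$ across that edge. Hence
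\[ \psi(\nu_C)-\psi(\nu_D)=\ell\,[a,b]. \]
By \eqref{commute}, both terms on the left commute with $a$. But $[a,[a,b]]=a^2b-2aba+ba^2$ is not zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compare} and Lemma \ref{nilp}, Proposition \ref{dwork} applies to each lattice $A_n^\vee$, whose residue is minus the transpose of $N$.

If $\cX$ is smooth then $N=0$ for every $n$, so $\cO(\Pi)$ is non-singular. Thus (1) implies (2).

The ring $\cO(\Pi^{(4)})$ consists of the functions $f$ on $\Pi$ with $f(h_0[[[h_1,h_2],h_3],h_4])=f(h_0)$. It is therefore the kernel of a morphism $\cO(\Pi)\to\cO(\Pi)^{\otimes5}$ of ind-$\pn$-modules. By Proposition \ref{dwork}, (2) implies (3), and (3) implies (4).

Suppose that (4) holds. The subobject $A_4^\vee\otimes\ekd$ of $\cO(\Pi^{(4)})$ is then solvable, so $N=0$ on $A_4/tA_4$. By Proposition \ref{key} and Lemma \ref{lift}, the dual graph of the geometric special fibre of $\cX$ is a tree with at most one vertex of positive genus. If it had an edge it would have two leaves, and one of them would be a rational tail. So there are no nodes, and $\cX$ is smooth.
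\end{proof}

\begin{thebibliography}{CDPS23}

\bibitem[AIK15]{AIK15} F.~Andreatta, A.~Iovita and M.~Kim, \emph{A $p$-adic nonabelian criterion for good reduction of curves}, Duke Math. J. \textbf{164} (2015), 2597--2642.

\bibitem[BD19]{BD19} L.~A.~Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

\bibitem[CDPS23]{CDPS} B.~Chiarellotto, V.~Di Proietto and A.~Shiho, \emph{Comparison of relatively unipotent log de Rham fundamental groups}, Mem. Amer. Math. Soc. \textbf{288} (2023); arXiv:1903.03361.

\bibitem[EGA III]{EGA3} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Had11]{Had11} M.~Hadian, \emph{Motivic fundamental groups and integral points}, Duke Math. J. \textbf{160} (2011), 503--565.

\bibitem[Kat89]{Kat89} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

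\bibitem[KL22]{KL22} E.~Katz and D.~Litt, \emph{$p$-adic iterated integration on semistable curves}, arXiv:2202.05340.

\bibitem[Ked07]{Ked07} K.~S.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I: Unipotence and logarithmic extensions}, Compos. Math. \textbf{143} (2007), 1164--1212.

\bibitem[Ked10]{Ked10} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Studies in Advanced Mathematics 125, Cambridge Univ. Press, 2010.

\bibitem[Laz17]{Laz17} C.~Lazda, \emph{Fundamental groups and good reduction criteria for curves over positive characteristic local fields}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 755--798; arXiv:1604.06024.

\bibitem[LP16]{LP16} C.~Lazda and A.~P\'al, \emph{Rigid cohomology over Laurent series fields}, Algebra and Applications 21, Springer, 2016. For (R1) and (R2) see also arXiv:1411.7000, and for (R3) see arXiv:1503.02461, Lemma 1.2.

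\bibitem[Liu02]{Liu02} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem[Oda95]{Oda95} T.~Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve, II}, J. Number Theory \textbf{53} (1995), 342--355.

\end{thebibliography}

\end{document}
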